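# A short proof of the almost sure boundedness of Picard iterates for derivative nonlinear wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chanillo, Czubak, Mendelson, Nahmod and Staffilani proved that, for randomized data in $H^1(\mathbb R^2)\times L^2(\mathbb R^2)$, all Picard iterates of $\Box u=(\partial u)^2$ almost surely lie in the energy space on a common time interval. We give a short proof by taking the Fourier transform in the random signs as well as in space. On the transform side, the gradient of each iterate is dominated by a polynomial in one time-independent random series. Plancherel's theorem and one application of Khintchine's inequality then give the result, for systems, in every dimension and on every bounded time interval.

## 1. Introduction

### Setting

Let $u:[0,T]\times\mathbb R^d\to\mathbb C^m$, and write $Du=(\partial_tu,\nabla u)$ and $\mathcal H=H^1\times L^2$. Consider
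$$(\partial_t^2-\Delta)u=Q(Du,Du),$$
where $Q$ is a constant-coefficient bilinear map with values in $\mathbb C^m$. Fix $q>0$ such that $|Q(y,z)|\le q|y||z|$ in Euclidean norms. This class contains $\Box u=(\partial u)^2$, for any first-order derivative $\partial$ and either sign convention for $\Box$. It also contains the null-form systems.

Put
$$W(t)(a,b)=\cos(t|\nabla|)a+\frac{\sin(t|\nabla|)}{|\nabla|}b,\qquad 
\mathcal IN(t)=\int_0^t\frac{\sin((t-s)|\nabla|)}{|\nabla|}N(s)\,ds .$$
The Picard iterates with data $f\in\mathcal H$ are
$$u^{(0)}=Wf,\qquad u^{(n+1)}=u^{(0)}+\mathcal I\,Q(Du^{(n)},Du^{(n)}).$$

### Previous results

Let $\psi\in C_c^\infty(\mathbb R^2)$ be nonnegative and supported in the unit disc, with $\sum_{k\in\mathbb Z^2}\psi(\xi-k)=1$. Let $P_k$ be the Fourier multiplier with symbol $\psi(\xi-k)$. A *random sign* takes the values $\pm1$ with equal probability.

**Theorem A** (Chanillo–Czubak–Mendelson–Nahmod–Staffilani [5, Theorem 2.1]). *Let $(\phi_0,\phi_1)\in H^1(\mathbb R^2)\times L^2(\mathbb R^2)$, and let $\varepsilon_k,\nu_k$ be independent random signs. Let $u^{(n)}$ be the iterates for $\Box u=(\partial u)^2$ with data*
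$$\phi^\omega=\Big(\sum_k\varepsilon_kP_k\phi_0,\ \sum_k\nu_kP_k\phi_1\Big).$$
*If $T>0$ is sufficiently small, then almost surely $(u^{(n)},\partial_tu^{(n)})\in C([0,T];\dot H^1\times L^2)$ for every $n\ge0$.*

Extensions to systems and to $d=3,4$ are noted in [5, Remarks 2.2 and 2.3]. Without randomization, the corresponding estimate can fail already for the first iterate (Zhou [12]).

The proof in [5, §§3–6] expands $\partial u^{(n)}$ into multilinear terms of degree up to $2^n$, indexed by binary trees. It tracks the Fourier supports and time integrals of each tree. It then sorts the products of signs by their repeated indices and decouples them by averaging over partitions. Finally, it iterates a Khintchine inequality with random coefficients and sums using bounds for Stirling numbers.

I know of no other proof of Theorem A. Bringmann [3] quotes it and proves almost sure local existence in three dimensions for data in $H^s\times H^{s-1}$ with $s\ge1.984$, which does not include the energy space. Related work on expansions of all orders for Schrödinger equations with this randomization [4] also uses trees.

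### What is new

We use $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and give frequency space the measure $d\mu=(2\pi)^{-d}d\xi$.

**Theorem 1.** *Let $d,m\ge1$ and $1\le\Lambda<\infty$. Let $f_j=(a_j,b_j)\in\mathcal H$, $j\in\mathbb N$, satisfy $\sum_j\|f_j\|_{\mathcal H}^2<\infty$, and suppose that each $\hat f_j$ vanishes outside a set of $\mu$-measure at most $\Lambda$. Let $\varepsilon_j$ be independent random signs, and take as data the sum $f^\omega=\sum_j\varepsilon_jf_j$, which converges in $L^2(\Omega;\mathcal H)$. Then almost surely, for all $n\ge0$ and all $T<\infty$,*
$$(u^{(n)},\partial_tu^{(n)})\in C([0,T];H^1\times L^2)\quad\text{and}\quad Du^{(n)}\in L^4([0,T]\times\mathbb R^d).\tag{1}$$

Theorem A is the case in which the $f_j$ enumerate the pairs $(P_k\phi_0,0)$ and $(0,P_k\phi_1)$. Their Fourier supports lie in translates of one disc. Also $\sum_k\psi(\xi-k)^2\le1$, so $\sum_j\|f_j\|_{\mathcal H}^2\le\|(\phi_0,\phi_1)\|_{\mathcal H}^2$. For systems whose coordinates are randomized separately, split these pairs further into coordinates.

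The contribution is the proof, which is contained in Section 2. It is a direct induction on $n$, and it uses no multilinear expansion, trees, decoupling, counting, or moment inequality for higher-order chaos. The wider statement is a by-product; the extension to large $T$ can also be read from the estimates in [5]. As in [5], no convergence of the iterates is asserted.

Several ingredients are known:

- The reduction to an $L^4_x$ bound through the energy estimate is as in [5].
- The comparison of even $L^p$ norms through Fourier majorants is due to Hardy and Littlewood [6]; see also [9, §1].
- Fourier-side domination of Picard iterates is a form of Cauchy's method of majorants, familiar for the Navier–Stokes equations [7, 2].
- Lemma 3 below is the standard gain of integrability under unit-scale randomization [11, 8, 1].

The new step is to take majorants on the group $\{\pm1\}^{\mathbb N}\times\mathbb R^d$. Taking absolute values of the spatial Fourier transform at fixed $\omega$ would discard the cancellation coming from the signs. Taking absolute values of the joint transform keeps it.

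## 2. Proof of Theorem 1

### The transform

All our objects are functions of the sequence of signs. We may therefore take $\Omega=\{\pm1\}^{\mathbb N}$, since a set of full measure there pulls back to a set of full measure in the original probability space.

For finite $S\subset\mathbb N$, let $\varepsilon_S=\prod_{j\in S}\varepsilon_j$. These Walsh functions form an orthonormal basis of $L^2(\Omega)$, and $\varepsilon_R\varepsilon_S=\varepsilon_{R\triangle S}$. For a function $F$ on $X=\Omega\times\mathbb R^d$, define
$$\widetilde F(S,\xi)=\mathbb E\int_{\mathbb R^d}F(\omega,x)\,\varepsilon_S(\omega)\,e^{-ix\cdot\xi}\,dx .$$
The pairs $\gamma=(S,\xi)$ form an abelian group $\Gamma$ under $(S,\xi)+(R,\eta)=(S\triangle R,\xi+\eta)$. We give $\Gamma$ the product of counting measure and $\mu$.

This is the ordinary Fourier transform on the group $X$ [10, Chapter 1]. We use two standard facts.

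**(P)** The transform extends to a unitary map $L^2(X)\to L^2(\Gamma)$. It is injective on $L^1+L^2$, by uniqueness for Walsh coefficients and for Fourier transforms. In particular, an $L^1$ function whose transform is in $L^2$ is itself in $L^2$.

**(C)** If $F,H\in L^2(X)$, then $\widetilde{FH}=\widetilde F*\widetilde H$. This is Parseval's identity for $F$ and $\overline H\varepsilon_Se^{ix\cdot\xi}$.

For $F,G\in L^2(X)$, with $F$ possibly vector-valued and $G$ scalar, write
$$F\prec G\qquad\text{if}\qquad|\widetilde F|\le\widetilde G\quad\text{a.e. on }\Gamma .$$
By (P), $F\prec G$ implies $\|F\|_{L^2(X)}\le\|G\|_{L^2(X)}$.

**Lemma 2.** *If $F\prec G$ and $G\in L^4(X)$, then $Q(F,F)\prec qG^2$ and $\|F\|_{L^4(X)}\le\|G\|_{L^4(X)}$.*

*Proof.* The function $Q(F,F)$ is in $L^1(X)$. Applying (C) to components gives
$$\big|\widetilde{Q(F,F)}(\gamma)\big|
=\Big|\int_\Gamma Q\big(\widetilde F(\gamma'),\widetilde F(\gamma-\gamma')\big)\,d\gamma'\Big|
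\le q\,(\widetilde G*\widetilde G)(\gamma)=q\,\widetilde{G^2}(\gamma).$$
Since $G^2\in L^2(X)$, fact (P) shows that $Q(F,F)\in L^2(X)$. This proves the first claim. The same argument for the bilinear map $y\otimes z$ gives $F\otimes F\prec G^2$. Taking $L^2$ norms gives the second claim. ∎

### The majorant

Define scalar functions $g_j\in L^2(\mathbb R^d)$ and $g\in L^2(X)$ by
$$\hat g_j=\big(|\xi|^2|\hat a_j|^2+|\hat b_j|^2\big)^{1/2},\qquad g=\sum_j\varepsilon_jg_j .$$
Thus $\widetilde g(\{j\},\xi)=\hat g_j(\xi)\ge0$, and $\widetilde g(S,\xi)=0$ if $S$ is not a singleton. Put
$$A=\Big(\Lambda\sum_j\|g_j\|_2^2\Big)^{1/2}=\Big(\Lambda\sum_j\|f_j\|_{\dot H^1\times L^2}^2\Big)^{1/2}<\infty .$$

**Lemma 3.** *For $2\le r\le p<\infty$ we have $\|g\|_{L^p_\omega L^r_x}\le\sqrt p\,A$. In particular, $g\in L^p(X)$ for all $2\le p<\infty$.*

*Proof.* By Cauchy–Schwarz, $\|g_j\|_\infty\le\int\hat g_j\,d\mu\le\Lambda^{1/2}\|g_j\|_2$. Hence $\|g_j\|_r\le\Lambda^{1/2}\|g_j\|_2$.

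Khintchine's inequality states that $\|\sum\varepsilon_jc_j\|_{L^p(\Omega)}\le\sqrt p\,(\sum|c_j|^2)^{1/2}$ for $c_j\in\mathbb C$. Together with Minkowski's inequality, it gives
$$\|g\|_{L^p_\omega L^r_x}\le\|g\|_{L^r_xL^p_\omega}
\le\sqrt p\,\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_r
\le\sqrt p\,\Big(\sum_j\|g_j\|_r^2\Big)^{1/2}\le\sqrt p\,A .$$
This holds first for finite sums, and then for $g$ by Fatou's lemma. ∎

### The linear equation

Fix $T<\infty$. The standard energy estimate says that the linear maps
$$f\mapsto(Wf,\partial_tWf)\qquad\text{and}\qquad N\mapsto(\mathcal IN,\partial_t\mathcal IN)$$
are bounded into $C([0,T];\mathcal H)$, from $\mathcal H$ and from $L^2([0,T]\times\mathbb R^d)$ respectively. Being bounded and deterministic, they commute with taking Walsh coefficients $\mathbb E[\varepsilon_S\,\cdot\,]$.

If $w=Wf_j$, then $(|\xi|\hat w,\partial_t\hat w)$ is a rotation of $(|\xi|\hat a_j,\hat b_j)$. Hence $|\widehat{Dw}(t,\xi)|=\hat g_j(\xi)$. Since $Du^{(0)}=\sum_j\varepsilon_jDWf_j$, it follows that
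$$\big|\widetilde{Du^{(0)}(t)}\big|=\widetilde g\qquad\text{for every }t.\tag{2}$$

Next,
$$\widehat{D\mathcal IN}(t,\xi)=\int_0^tK(t-s,\xi)\otimes\hat N(s,\xi)\,ds,\qquad 
K(t,\xi)=\Big(\cos t|\xi|,\ \frac{i\xi}{|\xi|}\sin t|\xi|\Big),$$
and $|K|=1$. Applying this to each Walsh coefficient of $N\in L^2([0,T]\times X)$ gives
$$\big|\widetilde{D\mathcal IN(t)}\big|\le\int_0^t\big|\widetilde{N(s)}\big|\,ds\qquad\text{for every }t\in[0,T].\tag{3}$$

### The induction

Define
$$G_0=g,\qquad G_{n+1}=g+qT\,G_n^2 .$$
Each $G_n$ is a polynomial in $g$ with no constant term. By Lemma 3, it lies in $L^2(X)\cap L^4(X)$.

**Claim.** *For each $n$, the pair $(u^{(n)},\partial_tu^{(n)})$ is an almost surely defined random element of $C([0,T];\mathcal H)$, and*
$$Du^{(n)}(t)\prec G_n\qquad\text{for every }t\in[0,T].$$

For $n=0$ this follows from the energy estimate and (2).

Assume the claim for $n$. Take a version of $Du^{(n)}$ that is jointly measurable in $(t,\omega,x)$, and set $N=Q(Du^{(n)},Du^{(n)})$. Lemma 2 gives $N(s)\prec qG_n^2$ for every $s\in[0,T]$, and also
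$$\mathbb E\int_0^T\!\!\int_{\mathbb R^d}|Du^{(n)}|^4\,dx\,ds\le T\,\|G_n\|_{L^4(X)}^4<\infty .\tag{4}$$
Thus $N\in L^2([0,T]\times X)$, and in particular $N\in L^2([0,T]\times\mathbb R^d)$ almost surely. By the energy estimate, $u^{(n+1)}=u^{(0)}+\mathcal IN$ is almost surely defined, and $(u^{(n+1)},\partial_tu^{(n+1)})$ is a random element of $C([0,T];\mathcal H)$. By (2) and (3),
$$\big|\widetilde{Du^{(n+1)}(t)}\big|\le\widetilde g+\int_0^tq\,\widetilde{G_n^2}\,ds\le\widetilde{G_{n+1}} .$$
This proves the claim.

The claim and (4) show that (1) holds almost surely for each fixed $n$ and $T$. Intersecting these events over all $n\ge0$ and all positive integers $T$ proves Theorem 1, and hence Theorem A. ∎

## 3. Two complements

Neither complement is needed for the proof above.

### Moment bounds

The quantitative estimate behind Theorem A is [5, Corollary 5.2]. It states that, for $\phi_1=0$ and $p\ge4$,
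$$\|\partial u^{(n)}\|_{L^p_\omega L^2_tL^4_x}\le\sum_{\ell=1}^{2^n}C^\ell\|\phi_0\|_{\dot H^1}^\ell\,T^{\ell-1/2}p^{\ell/2}\,\ell!\,.$$
The majorant method recovers this estimate, with $\ell!$ improved to $\ell^{\ell/2}$.

**Proposition 4.** *In the setting of Theorem 1, for all $p\ge4$, $n\ge0$ and $T<\infty$,*
$$\|Du^{(n)}\|_{L^p_\omega L^2_t([0,T];L^4_x)}\le\sum_{\ell=1}^{2^n}q^{\ell-1}A^\ell\,T^{\ell-1/2}(2p\ell)^{\ell/2}.$$

*Proof.* Let $H_n(t)=\sum_{\ell=1}^{2^n}(qt)^{\ell-1}g^\ell$. By (C), every power $g^\ell$ has a nonnegative transform. We first show that $Du^{(n)}(t)\prec H_n(t)$. The case $n=0$ is (2). For the inductive step, Lemma 2, (2) and (3) give
$$Du^{(n+1)}(t)\prec g+q\int_0^tH_n(s)^2ds
=g+\sum_{\alpha,\beta=1}^{2^n}\frac{(qt)^{\alpha+\beta-1}}{\alpha+\beta-1}\,g^{\alpha+\beta}\prec H_{n+1}(t),$$
because at most $\ell-1$ pairs satisfy $\alpha+\beta=\ell$.

Fix $t$, and set $F=Du^{(n)}(t)\otimes Du^{(n)}(t)$ and $G=H_n(t)^2$. As in Lemma 2, $F\prec G$. Let $Y=\|F\|_{L^2_x}^2$ and $Z=\|G\|_{L^2_x}^2$. By Lemma 3, $Z$ has finite moments of all orders. Parseval's identity gives
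$$|\mathbb E[\varepsilon_SY]|=\Big|\sum_R\int\big\langle\widetilde F(R,\xi),\widetilde F(R\triangle S,\xi)\big\rangle\,d\mu(\xi)\Big|\le\mathbb E[\varepsilon_SZ].$$
Facts (P) and (C) also hold on $\Omega$ alone. They give $Y\prec Z$ on $\Omega$, and then $Y^\kappa\prec Z^\kappa$ for every integer $\kappa\ge1$ by induction. Hence $\mathbb EY^{2\kappa}\le\mathbb EZ^{2\kappa}$. For $\rho=8\kappa$, this and Lemma 3 yield
$$\|Du^{(n)}(t)\|_{L^\rho_\omega L^4_x}\le\|H_n(t)\|_{L^\rho_\omega L^4_x}
\le\sum_{\ell=1}^{2^n}(qt)^{\ell-1}\|g\|^\ell_{L^{\rho\ell}_\omega L^{4\ell}_x}
\le\sum_{\ell=1}^{2^n}(qt)^{\ell-1}(\rho\ell)^{\ell/2}A^\ell .$$
Choose $\kappa$ so that $p\le\rho\le2p$, and apply Minkowski's inequality in $t$. ∎

### Other randomizations

Let $h_j$ be independent symmetric random elements of $\mathcal H$ that almost surely satisfy the hypotheses imposed on the $f_j$. Then Theorem 1 also holds for the data $\sum_jh_j$.

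Indeed, $(h_j)$ has the same law as $(\varepsilon_jh_j)$, where the signs are independent of $(h_j)$. Condition on $(h_j)$, apply Theorem 1, and use Fubini's theorem. The set of data satisfying (1) for all $n$ and $T$ is Borel, because it is defined inductively by countably many finiteness conditions on Borel functions of the data.

This covers Gaussian coefficients. It also covers Theorem A when only the pairs $(\varepsilon_k,\nu_k)$ are assumed independent, since any pair of random signs is jointly symmetric.
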